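\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\diam}{\mathrm{diam}}

\title{Sharp Size Bounds for Linear Sketches of Hypergraph Sparsifiers}
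\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1\pm\eps)$ cut sparsifier of a hypergraph is a reweighted subset of its hyperedges that approximates all of its cuts. For hypergraphs with $n$ vertices and at most $m$ hyperedges of arity at most $r$, Khanna, Putterman and Sudan (FOCS 2024) showed that a sparsifier can be recovered from a linear sketch of $\Ot(nr\log m/\eps^2)$ bits, and that $\Omega(nr\log(m/n)/\log n)$ bits are necessary.

We give a sketch of $O(nr\log(en/r)\log n\log m/\eps^2)$ bits, with no hidden logarithms. For every fixed $\eps$ we determine the optimal size up to a constant factor, for all $r$ and all $m\ge n$. It is $\Theta(n\log^3 n)$ for graphs, the same as for a spanning forest, and $\Theta(n^3\log n)$ for unrestricted hypergraphs. We also prove that the factors $\log m$ and $1/\eps^2$ must be paid together, which leaves a gap of $O(\log n)$ for polynomially small $\eps$. Finally, we show that $\Ot(nr\log m/\eps^2)$ bits suffice even for \emph{spectral} sparsifiers. This replaces the $\polylog(m)$ factor of Khanna, Li and Putterman (STOC 2025), which can be polynomial in $n$, by the optimal single $\log m$.

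The cut sketch consists of random parities. It is decoded by following a canonical decomposition of each sample, with the next sparser sample limiting the search. The spectral sketch divides the name of a hyperedge into short packets, which are sampled by effective resistance.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the size of the smallest \emph{linear sketch} from which a sparsifier of a hypergraph can be recovered.

Let $H$ be an unweighted hypergraph on a set $V$ of $n$ vertices, with at most $m$ hyperedges, each of arity at most $r$. A $(1\pm\eps)$ \emph{cut sparsifier} of $H$ is a subset of its hyperedges, with positive weights, in which every cut has its original value up to a factor $1\pm\eps$. A \emph{spectral sparsifier} must approximate, for every $x\in\R^V$, the energy
\[
Q_H(x)=\sum_{e\in H}Q_e(x),\qquad Q_e(x)=\max_{u,v\in e}(x_u-x_v)^2 .
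\]
Cuts are the case $x\in\{0,1\}^V$. A linear sketch is a random linear function of the indicator vector of $H$. It can be maintained under insertions and deletions and added across machines.

Cut sparsifiers of graphs are due to Bencz\'ur and Karger \cite{BK96}. Hypergraphs have cut sparsifiers with $O(n\log n/\eps^2)$ hyperedges \cite{CKN20,Qua24}, and spectral sparsifiers with $O(n\log n\log r/\eps^2)$ hyperedges \cite{JLS23,Lee23}. For graphs, sketches of $\Ot(n/\eps^2)$ bits were found by Ahn, Guha and McGregor \cite{AGM12} for cuts and by Kapralov et al.\ \cite{KLMMS14} for spectral sparsifiers; see \cite{LMW26} for weighted graphs. Nelson and Yu \cite{NY19} proved that already a spanning forest needs $\Omega(n\log^3n)$ bits.

Guha, McGregor and Tench \cite{GMT15} gave the first sketch for hypergraph cut sparsifiers. Khanna, Putterman and Sudan \cite{KPS24} reduced its size to $\Ot(nr\log m/\eps^2)$ bits and proved a lower bound of $\Omega(nr\log(m/n)/\log n)$, which they later raised to $\Omega(nr\log(m/n))$ \cite{KPS25}. Neither lower bound grows as $\eps$ decreases. For spectral sparsifiers, Khanna, Li and Putterman \cite{KLP25} obtained $\Ot(nr\,\polylog(m)/\eps^2)$ bits. Throughout, $\Ot$ hides only powers of $\log(n/\eps)$. It does not hide $\log m$, which can be as large as $n$.

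\subsection{Our Results}

Let $N=\sum_{i\le r}\binom ni$, so that $\log N=\Theta(r\log(en/r))$. We assume $2\le r\le n\le m\le N$. Our bounds for cuts are expressed through
\[
\B(s)=\min\{s,m\}\cdot\log(2+m/s)\cdot\log N .
\]
This is the cost of storing $s$ hyperedges at each of $\log(2+m/s)$ sampling rates.

\begin{theorem}\label{thm:cut}
For every $\eps\in(0,1)$ there is a linear sketch of
\[
O\big(\B(n\log n/\eps^2)\big)\ \le\ O\big(nr\log(en/r)\log n\log m/\eps^2\big)
\]
bits that with high probability yields a $(1\pm\eps)$ cut sparsifier of $H$ with $O(n\log n/\eps^2)$ hyperedges. The sparsifier also preserves, within $1\pm\eps$, the weight crossing every partition of $V$.
\end{theorem}

Our second result extends the bound of \cite{KPS24} from cuts to energies.

\begin{theorem}\label{thm:spectral}
For every $\eps\in(0,1)$ there is a linear sketch of $\Ot(nr\log m/\eps^2)$ bits that with high probability yields a $(1\pm\eps)$ spectral sparsifier of $H$ with $\Ot(n/\eps^2)$ hyperedges.
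\end{theorem}

The lower bounds need only constant success probability.

\begin{theorem}\label{thm:lower}
A linear sketch that yields a $(1\pm\eps)$ cut sparsifier with probability at least $2/3$ has size
\begin{enumerate}
\item[(i)] $\Omega(\B(n\log n))$, for every $\eps\in(0,1)$;
\item[(ii)] $\Omega(\B(n\log n\cdot\min\{1/\eps,\log n\}))$, if $r\ge3$;
\item[(iii)] $\Omega(\B(n/\eps^2))$, if $n/\eps^2\le n^{d-\alpha}$ for a constant $\alpha>0$ and an even constant $d\le r$.
\end{enumerate}
\end{theorem}

Part (iii) always applies when $\eps\ge n^{-0.49}$. Where it applies, and for $m\ge(n/\eps^2)^{1+\Omega(1)}$, it shows that $\widetilde\Theta(nr\log m/\eps^2)$ is the right size for both cut and spectral sparsifiers. Part (i) gives an exact answer.

\begin{corollary}\label{cor:tight}
For every fixed $\eps\in(0,1)$ and all $2\le r\le n\le m\le N$, the optimal size of a linear sketch for $(1\pm\eps)$ cut sparsification is $\Theta(\B(n\log n))$. With no restriction on $m$, this is $\Theta(n\log^3n)$ for $r=2$ and $\Theta(n^3\log n)$ for $r=n$.
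\end{corollary}

As in \cite{KPS24}, the sketches give algorithms for dynamic streams and for massively parallel computation (MPC).

\begin{corollary}\label{cor:models}
The sparsifiers of Theorems~\ref{thm:cut} and~\ref{thm:spectral} can be computed by non-uniform one-pass dynamic streaming algorithms that store the stated number of bits. They can also be computed in $\max\{2,\lceil\log_nm\rceil\}$ MPC rounds, with machines that store and exchange that many bits per round.
\end{corollary}

\subsection{Conclusion}

At any fixed accuracy, sketching all cuts of a hypergraph costs only a constant factor more than finding one hyperedge at each vertex, which is all that the proof of Theorem~\ref{thm:lower}(i) uses. We have not determined the size up to a constant when $\eps\to0$. In the range of Theorem~\ref{thm:lower}(iii), our bounds for cuts differ by a factor $O(\min\{1/\eps,\log n\})$ for $r\ge3$ and $O(\min\{1/\eps^2,\log n\})$ for $r=2$. The powers of $\log(n/\eps)$ in the spectral bound are also open. All our results concern size only: the decoder in Theorem~\ref{thm:cut} uses exhaustive search.

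\subsection{Organization}

Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:cut} proves Theorem~\ref{thm:cut} assuming a recovery theorem, which is proved in Section~\ref{sec:recovery}. Section~\ref{sec:spectral} treats spectral sparsifiers, Section~\ref{sec:lower} the lower bounds, and Section~\ref{sec:models} streaming and MPC.

\section{Detailed Technical Overview}\label{sec:overview}

\subsection{Recovering Weak Hyperedges from Random Parities}

We keep the framework of \cite{AGM12,GMT15,KPS24}. The hypergraph is sampled at geometrically decreasing rates, and from each sample we recover the hyperedges of strength below $k\approx\log n/\eps^2$, where strength is in the sense of Quanrud \cite{Qua24}. Our budget is $O(k\log N)$ bits per vertex and sample, which is just enough to name $O(k)$ hyperedges. This leaves no room for the $\ell_0$-samplers and repeated rounds of fingerprinting in \cite{KPS24}.

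Instead, each measurement adds up a random even subset of every hyperedge, over $\F_2$. (Generic zero-sum vectors are the usual representation of the hypergraphic matroid \cite{Lov77}.) A wrong guess about the hyperedges crossing a partition, if it affects $\ell$ parts, passes one measurement with probability at most $2^{-\ell/2}$. So the decoder can guess all crossing hyperedges together, whatever their arities.

There are too many partitions to guess the partition in the same way. We therefore use the next sparser sample, decoded earlier, to list $N^{O(k)}$ possible parts. Decoding from sparse to dense appears in the preprocessing step of \cite{KPS24}, and Sawettamalya and Yu \cite{SY25} use a known subgraph to limit the cuts to be examined. The danger is that later steps of the decoder come to depend on the sparser sample, which then can no longer be treated as random. We avoid this by always removing the minimizer of a fixed potential function. The minimizer is always on the list, and it does not depend on the list.

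\subsection{Spectral Sparsification with Packets}

From \cite{KLP25} we take vertex sampling, which turns hyperedges into graph edges, and the duality between weight assignments and vector-valued potentials. We let each graph edge carry one short Reed--Solomon symbol of its hyperedge. An important hyperedge collects enough symbols to be interpolated, and the graph sketches only ever see a universe of polynomial size.

To obtain a single $\log m$, we contract highly connected sets as in \cite{KPS24}. This gives $O(\log m)$ instances of polynomial size. Unlike a cut, a potential $x$ can have energy in all instances at once. We handle this by assigning each instance a $1$-Lipschitz image of $x$, in such a way that the energies of the images sum to at most $3Q_H(x)$.

\subsection{Lower Bound}

We use the encoding argument of Kapralov et al.\ \cite{KNPWWY17}: query the sketch, delete the answer together with some random hyperedges, and repeat. Nelson and Yu \cite{NY19} gain a factor $\log n$ because many vertices must succeed at once, and prove this through a direct product theorem. For linear sketches we get the same gain from a short martingale argument. It then remains to find hypergraphs whose sparsifiers must contain many hyperedges.

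\section{Preliminaries}\label{sec:prelim}

\subsection{Linear Sketches}

We identify a hypergraph with its set of hyperedges. Auxiliary hypergraphs may have repeated hyperedges. We write $\delta_G(S)$ for the set of hyperedges of $G$ that meet both $S$ and $V\setminus S$. Note that $2^r\le N$, that $V$ has at most $N^t$ subsets of size at most $tr$, and that there are at most $N^t$ sets of at most $t$ possible hyperedges. Also, $\B(s)=O(\B(ts))$ and $\B(ts)\le t\,\B(s)$ for $t\ge1$.

A linear sketch assigns to every possible hyperedge an element of an abelian group, and stores the sum over $H$. Its size is the logarithm of the number of values this sum can take on hypergraphs with at most $m$ hyperedges. Its randomness is known to the decoder, who can therefore add or remove any known hyperedge. Our own sketches are vectors over finite fields.

We assume $n$ is large. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. The letter $C$ denotes sufficiently large constants.

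\subsection{Strength in Hypergraphs}

For a partition $\cP$ of a set $S\subseteq V$, let $G(\cP)$ be the set of hyperedges of $G$ that lie in $S$ but in no single part. We say that they \emph{cross} $\cP$.

\begin{definition}
A set $S$ is \emph{$\lambda$-strong} in $G$ if $|G(\cP)|\ge\lambda(|\cP|-1)$ for every partition $\cP$ of $S$. A partition $\cP$ of $V$ is \emph{$\lambda$-sparse} in $G$ if $|G(\cP')|\le\lambda(|\cP'|-1)$ for every nonempty $\cP'\subseteq\cP$. The \emph{strength} $\lambda_e$ of a hyperedge is the largest $\lambda$ such that $e$ lies in a $\lambda$-strong set.
\end{definition}

This agrees with Quanrud's definition of strength; see \cite[Section 3.2]{KPS24}.

\begin{theorem}[\cite{Qua24}]\label{thm:quanrud}
In any hypergraph on at most $n$ vertices, $\sum_e1/\lambda_e\le n-1$. Keep each hyperedge independently with probability $p_e\ge\min\{1,C\log n/(\eps^2\lambda_e)\}$ and give it weight $1/p_e$. Then w.h.p.\ the weight crossing every partition is preserved within $1\pm\eps$.
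\end{theorem}

The following facts are standard.

\begin{lemma}\label{lem:basic}
Let $G$ be a hypergraph and $\lambda>0$.
\begin{enumerate}
\item[(a)] There is a $\lambda$-sparse partition $\cP_\lambda(G)$ of $V$ into $\lambda$-strong parts.
\item[(b)] If $\cP$ is $\lambda$-sparse and $S$ is $\lambda'$-strong with $\lambda'>\lambda$, then $S$ lies in one part of $\cP$.
\item[(c)] Sample $G$ at rate $p$, where $p\lambda\ge C\log n$. W.h.p.\ a given $\lambda$-strong set is $p\lambda/2$-strong in the sample, and a given $\lambda$-sparse partition is $2p\lambda$-sparse in the sample.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a minimizer of $|G(\cP)|-\lambda|\cP|$. Its parts are strong because splitting a part does not lower the value. It is sparse because merging parts does not lower the value.

(b) If $S$ met $t\ge2$ parts, at least $\lambda'(t-1)$ hyperedges would cross this subfamily.

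(c) For a strong set $S$, apply Theorem~\ref{thm:quanrud} with $\eps=1/2$ to the hyperedges inside $S$. For a sparse partition, a subfamily of $t\ge2$ parts fails with probability at most $e^{-p\lambda(t-1)/3}$ by the Chernoff bound. There are at most $n^t$ such subfamilies.
\end{proof}

\subsection{Weight Assignments}

A \emph{weight assignment} $c$ of $G$ divides one unit of weight of each hyperedge among the pairs of its vertices. Let $L_c$ be the Laplacian of the resulting graph and $R_c(u,v)=\sup_x(x_u-x_v)^2/x^\top L_cx$ its effective resistance. Put $R_c(e)=\max_{u,v\in e}R_c(u,v)$. Averaging $c$ with the uniform assignment makes every $R_c(e)$ finite and at most doubles it.

\begin{theorem}[\cite{JLS23}; see also \cite{KKTY21,Lee23}]\label{thm:jls}
Let $G$ have at most $n$ vertices and $M$ hyperedges, let $c$ be a weight assignment, and let $\eta\in(0,1)$. Keep each hyperedge independently with probability $p_e\ge\min\{1,\eta^{-2}\log^C(nM)R_c(e)\}$ and give it weight $1/p_e$. The result is a $(1\pm\eta)$ spectral sparsifier with probability $1-1/\mathrm{poly}(nM)$.
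\end{theorem}

\section{Linear Sketching Cut Sparsifiers}\label{sec:cut}

Let $E_0=H$, and let $E_{j+1}$ be a sample of $E_j$ at rate $1/16$, chosen with public coins. The next theorem is proved in Section~\ref{sec:recovery}.

\begin{theorem}[Recovery]\label{thm:recovery}
Let $k\ge C\log n$ and $0\le J\le\log m$ be integers with $16^{-J}m\le nk$. There is a linear sketch of $O((J+1)nk\log N)$ bits from which w.h.p.\ one can compute partitions $\cR_0,\dots,\cR_J$ of $V$ and the sets $E_j(\cR_j)$. The partition $\cR_J$ consists of singletons, and for $j<J$:
\begin{enumerate}
\item[(a)] every part of $\cR_j$ is $k$-strong in $E_j$;
\item[(b)] every $4k$-strong set of $E_j$ lies in one part of $\cR_j$.
\end{enumerate}
\end{theorem}

We use one copy of this sketch to choose sampling rates and a second copy to sample. Each hyperedge is then sampled once, so errors do not accumulate over the levels.

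\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $k=\lceil C\log n/\eps^2\rceil$. If $m\le nk$, then $O(m\log N)$ random parities of the indicator vector determine $H$ w.h.p. Otherwise let $J$ be least with $16^{-J}m\le nk$. Store two independent recovery sketches: one with parameter $k$, giving $\cR_j$ and $E_j(\cR_j)$, and one with parameter $17k$, giving $\cR'_j$ and $E'_j(\cR'_j)$. Their size is $O(\B(nk))$.

Let $j(e)$ be the least $j$ such that $e$ crosses $\cR_j$, and let $p_e=16^{-j(e)}$. The sparsifier consists of the hyperedges $e\in E'_{j(e)}$, with weights $1/p_e$. Below we apply Lemma~\ref{lem:basic}(c) to $O(J)$ partitions that depend only on $H$, so all applications succeed together w.h.p.

\emph{The rates are high enough.} Suppose $j=j(e)\ge1$. Then $e$ lies in a $k$-strong set of $E_{j-1}$. For $\lambda=16^{j-1}k/4$, the partition $\cP_\lambda(H)$ is $k/2$-sparse in $E_{j-1}$. By Lemma~\ref{lem:basic}(b), $e$ lies in one of its parts, so $\lambda_e\ge\lambda$. Hence in all cases
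\begin{equation}\label{eq:rate}
p_e\ge\min\{1,k/(64\lambda_e)\}.
\end{equation}
Given the first sketch, the hyperedges are sampled independently, and Theorem~\ref{thm:quanrud} applies.

\emph{The sampled hyperedges are recovered.} This is clear if $j(e)=J$. Suppose $j=j(e)<J$, and let $\cP=\cP_\lambda(H)$ with $\lambda=8\cdot16^jk$. Its parts are $4k$-strong in $E_j$, so it refines $\cR_j$, and $e$ crosses $\cP$. Also $\cP$ is $16k$-sparse in $E'_j$, so $\cR'_j$ refines $\cP$. Thus $e$ crosses $\cR'_j$, and is recovered if it is in $E'_j$.

\emph{The sparsifier is small.} In the last case $\lambda_e\le\lambda$ by Lemma~\ref{lem:basic}(b), so $p_e\le8k/\lambda_e$. Therefore $\sum_ep_e\le8nk+16^{-J}m\le9nk$, and the Chernoff bound finishes the proof.
\end{proof}

\begin{remark}
For $\eps\le1/2$, the sparsifier contains all hyperedges of any given cut, or at least $k/128$ of them. Indeed, let $\lambda$ be the largest strength in the cut. If $\lambda\le k/64$, all are kept by \eqref{eq:rate}. Otherwise the cut has weight at least $\lambda/2$ in the sparsifier, made up of weights at most $64\lambda/k$. For graphs this gives $t$-edge-connectivity certificates from $O(n\log^2n\cdot\max\{t,\log n\})$ bits. The bound in \cite{SY25} is $O(n\log^2n\cdot\max\{t,\log n\log t\})$.
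\end{remark}

\section{Canonical Decomposition Approach to Theorem~\ref{thm:recovery}}\label{sec:recovery}

We first define the partitions $\cR_j$ without reference to any sketch. We then show that a decoder can follow this definition exactly.

\subsection{Idealized Algorithm}

Let $\widetilde G$ be the multigraph obtained from $G$ by replacing each hyperedge by the path through its vertices in increasing order. Let $d_G(S)$ be the number of edges of $\widetilde G$ leaving $S$, so $|\delta_G(S)|\le d_G(S)$.

A \emph{split} is a family $\cS=\{S_1,\dots,S_t\}$ of disjoint nonempty vertex sets. Adding the set $S_0$ of remaining vertices, if there are any, gives a partition $\cP_\cS$ of $V$. Define
\[
\Psi_G(\cS)=|G(\cP_\cS)|+\frac1{2r}\sum_{i=1}^td_G(S_i)-3kt .
\]
This value can be computed from $\cS$ and $G(\cP_\cS)$ alone. The \emph{canonical split} of $G$ is the minimizer of $\Psi_G$, with ties broken by a fixed order.

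\begin{claim}\label{clm:split}
The canonical split $\cS=\{S_1,\dots,S_t\}$ has the following properties.
\begin{enumerate}
\item $\cP_\cS$ is $3k$-sparse in $G$.
\item $d_G(S_i)\le6kr$ for $i\ge1$.
\item For $i\ge1$, the set $S_i$ is $k$-strong in the hypergraph of traces $(e\cap S_i)_{e\in G}$.
\item If $G(\cP_\cS)=\emptyset$, then every connected component of $G$ is $k$-strong.
\end{enumerate}
\end{claim}

\begin{proof}
1. Merge a subfamily $\cP'\subseteq\cP_\cS$ into one set, which becomes $S_0$ if $S_0\in\cP'$. The first term falls by $|G(\cP')|$, the second does not rise, and the third rises by $3k(|\cP'|-1)$.

2. Removing $S_i$ from $\cS$ changes $\Psi_G$ by at most $3k-d_G(S_i)/(2r)$.

3. Divide $S_i$ into $t'$ pieces, and let $y$ hyperedges meet at least two pieces. The first term rises by at most $y$. So does the second, since at most $ry$ edges of $\widetilde G$ join different pieces. Hence $2y\ge3k(t'-1)$.

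4. Let $G$ have $c$ components. Each $S_i$ is a union of components, so $\Psi_G(\cS)\ge-3kc$. Suppose a component has a partition into $t'$ pieces crossed by $y<k(t'-1)$ hyperedges. These pieces and the other components form a split of value at most $2y-3k(c+t'-1)<-3kc$, a contradiction.
\end{proof}

For $j<J$, the idealized algorithm starts with $G=E_j$. It finds the canonical split $\cS$, deletes $G(\cP_\cS)$ from $G$, and repeats until there is nothing to delete. Each deletion increases the number of components, so there are at most $n$ steps. Let $\cR_j$ be the final partition into components. The deleted hyperedges are exactly $E_j(\cR_j)$, and every set $S_i$ that occurs is a union of parts of $\cR_j$.

Property (a) of Theorem~\ref{thm:recovery} is item 4 of the claim. By item 1 and Lemma~\ref{lem:basic}(b), a $4k$-strong set never loses a hyperedge inside it, which gives property (b). The whole run depends on $E_j$ only.

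\begin{claim}\label{clm:next}
W.h.p., for every $j<J$, the partition $\cR_{j+1}$ refines $\cR_j$. Moreover, at every step of the run on $E_j$, each set $S_i$ with $i\ge1$ lies in one component of $G\cap E_{j+1}$.
\end{claim}

\begin{proof}
Condition on $E_j$. The partition $\cP_{4k}(E_j)$ refines $\cR_j$ by (b). W.h.p.\ it is $k/2$-sparse in $E_{j+1}$. The parts of $\cR_{j+1}$ are $k$-strong in $E_{j+1}$, so they lie inside its parts. For the second statement, apply Lemma~\ref{lem:basic}(c) to the trace hypergraphs of Claim~\ref{clm:split}. There are at most $n^2$ of them, and they are fixed by the conditioning.
\end{proof}

\subsection{Linear Sketch Implementation}

W.h.p.\ $|E_J|\le2nk$, so $O(nk\log N)$ random parities determine $E_J$. Let $b=\lceil Ck\log N\rceil$. For each $j<J$ we store two matrices in $\F_2^{V\times b}$,
\[
\sum_{e\in E_j}A_e\qquad\text{and}\qquad\sum_{e\in E_j}A'_e .
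\]
Each column of $A_e$ is the indicator of a uniformly random even subset of $e$. Each column of $A'_e$ is such an indicator with probability $1-2^{-1/(6kr)}$, and is zero otherwise. All these choices are independent. The total size is as claimed. We write $A_e(S)\in\F_2^b$ for the sum of the rows in $S$. It is zero unless $e$ meets both $S$ and its complement.

The decoder treats $j=J-1,\dots,0$ in turn. Suppose it has followed the idealized algorithm up to a step with current hypergraph $G\subseteq E_j$. It knows $E_j\setminus G$, so it knows both sums over $G$. We show how it finds the canonical split and the hyperedges crossing it.

\paragraph{Listing possible parts.}
The decoder knows $G'=G\cap E_{j+1}(\cR_{j+1})$. Contract the parts of $\cR_{j+1}$ in $\widetilde{G'}$, and let $T$ be a spanning forest chosen by a fixed rule. Let $\cF$ be the family of nonempty unions of parts of $\cR_{j+1}$ that lie in one tree of $T$ and cut at most $6kr$ of its edges. A member of $\cF$ is determined by the tree, the cut edges and a choice of side, so
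\[
|\cF|\le2nN^{6k}\le N^{7k}.
\]
By Claims~\ref{clm:split} and~\ref{clm:next}, every set of the canonical split belongs to $\cF$. In the idealized run, $G$ and $\cF$ depend only on the samples. They are therefore independent of the matrices $A_e$ and $A'_e$.

\paragraph{Discarding large cuts.}
The coordinates of $\sum_{e\in G}A'_e(S)$ are independent, and each is $1$ with probability $\frac12(1-2^{-|\delta_G(S)|/(6kr)})$. Discard $S\in\cF$ if more than $5b/16$ of them are $1$. By Hoeffding's inequality and a union bound over $\cF$, w.h.p.\ all sets with $|\delta_G(S)|\le6kr$ stay, and all sets with $|\delta_G(S)|>12kr$ are discarded. In particular, the sets of the canonical split stay.

\paragraph{Guessing and checking.}
Consider every pair $(\cS,F)$ in which $\cS$ is a split made of remaining sets, $F$ is a set of possible hyperedges crossing $\cP_\cS$, and $\cP_\cS$ is $3k$-sparse in $F$. \emph{Accept} the pair if
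\[
\sum_{e\in F}A_e(S)=\sum_{e\in G}A_e(S)\qquad\text{for all }S\in\cS .
\]

\begin{claim}\label{clm:sound}
W.h.p.\ every accepted pair has $F=G(\cP_\cS)$.
\end{claim}

\begin{proof}
Suppose an accepted pair has $D=F\triangle G(\cP_\cS)\ne\emptyset$. Let $S_1,\dots,S_\ell$ be the members of $\cS$ met by hyperedges of $D$. Then $\ell\ge1$, each $S_i$ is cut by some hyperedge of $D$, and
\begin{equation}\label{eq:zero}
\sum_{e\in D}A_e(S_i)=0\qquad(1\le i\le\ell).
\end{equation}
We count the possible tuples $(S_1,\dots,S_\ell,D)$. There are at most $N^{7k\ell}$ choices for the sets. The hyperedges of $D\setminus G$ belong to $F$ and lie in $S_0\cup S_1\cup\dots\cup S_\ell$. By sparsity there are at most $3k\ell$ of them, which gives at most $N^{3k\ell}$ choices. Finally $D\cap G\subseteq\bigcup_{i=1}^{\ell}\delta_G(S_i)$, which gives at most $2^{12kr\ell}\le N^{12k\ell}$ choices. The total is at most $N^{22k\ell}$.

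Fix a tuple. In each of the $b$ columns, the left sides of \eqref{eq:zero} form a uniformly random vector in a subspace of $\F_2^\ell$. For every $i$, some hyperedge of $D$ contains a pair with exactly one vertex in $S_i$. This pair gives a vector of the subspace that has weight at most two and is nonzero at $i$. So the subspace has dimension at least $\ell/2$, and \eqref{eq:zero} has probability at most $2^{-b\ell/2}$. The sum $\sum_{\ell\ge1}N^{22k\ell}2^{-b\ell/2}$ is at most $N^{-k}$.
\end{proof}

The canonical split is accepted together with its true crossing set. By Claim~\ref{clm:sound}, the decoder can evaluate $\Psi_G$ correctly on every accepted pair. It chooses the accepted pair of least value, breaking ties by the fixed order, and this is the canonical split. A union bound over the at most $nJ$ steps of the idealized runs proves Theorem~\ref{thm:recovery}.\qed

\section{Linear Sketching Spectral Sparsifiers}\label{sec:spectral}

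Let $\nu=\lceil n/\eps\rceil$, let $\Lambda$ be a sufficiently large constant power of $\nu$, and let $M=2n\Lambda^4$. In this section, high probability refers to $\nu$. A union of sparsifiers is a sparsifier of the union. So, at the cost of a factor $O(\log r)$, we assume that all arities lie in $(\rho/2,\rho]$ for a power of two $\rho\le2r$.

\subsection{Removing Hyperedges of Large Score}

\begin{definition}
The \emph{score} of a hyperedge $e\in G$ is
\[
s_G(e)=\sup\sum_z\frac{Q_e(\phi_z)}{Q_G(\phi_z)},
\]
where $(\phi_z)$ ranges over families of real functions on the vertices with disjoint supports and positive energies.
\end{definition}

The hyperedges that survive a few rounds of removing large scores can safely be sampled. The duality in the first step of the proof is the collective energy idea of \cite{KLP25}.

\begin{lemma}\label{lem:peel}
Let $G=G_0\supseteq G_1\supseteq\dots\supseteq G_T$ have at most $n$ vertices, with $|G|\le M<4^T$. Suppose that $s_{G_t}(e)\le1/K$ for all $t<T$ and $e\in G_{t+1}$. Then $G$ has a weight assignment $c$ with $R_c(e)=O(\log^2\nu/K)$ for all $e\in G_T$.
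\end{lemma}

\begin{proof}
Assume $G_T\neq\emptyset$. Let $(a_i,b_i)_{i\in I}$ be the pairs of vertices that share a hyperedge of $G_T$, and let $\theta=\min_c\max_iR_c(a_i,b_i)$. Testing with the indicator of one vertex shows $\theta\ge1/M$.

\emph{An embedding.} For a strictly positive probability vector $\pi$ on $I$ and potentials $y_i$, consider
\[
\sum_i\Big(2\big(y_i(a_i)-y_i(b_i)\big)-y_i^\top L_cy_i/\pi_i\Big).
\]
Its supremum over $y$ is $\sum_i\pi_iR_c(a_i,b_i)$. It is concave in $(\pi,y)$ and affine in $c$, which ranges over a compact convex set. By the minimax theorem, some $(\pi,y)$ makes it at least $\theta/2$ for every $c$. Put $X(v)=(y_i(v)/\sqrt{\pi_i})_{i\in I}$ and $\Delta_i=X(a_i)-X(b_i)$, and let $\mathbf e_i$ be the unit vectors of $\R^I$. Choosing the worst $c$ gives $2A-D\ge\theta/2$, where
\[
A=\sum_i\sqrt{\pi_i}\,\langle\mathbf e_i,\Delta_i\rangle,\qquad D=\sum_{e\in G}\diam(X(e))^2 .
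\]
Since $A^2/D\ge2A-D$, we can rescale $X$ so that $D=1$ and $A\ge\sqrt{\theta/2}$.

\emph{Many separated points.} For $l\ge1$, consider the endpoints of pairs with $\|\Delta_i\|>2^{-l}$. Let $Z_l$ be a maximal set of them whose images are pairwise more than $2^{-l}$ apart. Let $U_l$ be the span of $X(Z_1\cup\dots\cup Z_l)$, with $U_0=0$. Every $\Delta_i$ is within $2^{1-l}$ of $U_l$. The projection $P_l$ onto $U_l\cap U_{l-1}^\perp$ therefore satisfies $\|P_l\Delta_i\|\le2^{2-l}$. Its rank is at most $|Z_l|$, so $\sum_i\sqrt{\pi_i}\|P_l\mathbf e_i\|\le\sqrt{|Z_l|}$ by Cauchy--Schwarz. As $|I|\le n^2$, for every $\ell$ we get
\[
\sqrt{\theta/2}\le A\le\sum_{l=1}^{\ell}2^{2-l}\sqrt{|Z_l|}+n2^{1-\ell}.
\]
For some $\ell=O(\log\nu)$ the last term is at most half the left side. So there are $\delta=2^{-l}$ and $Z=Z_l$ with $\delta^{-2}\le\kappa|Z|$, where $\kappa=128\ell^2/\theta$.

\emph{Disjoint potentials.} For $z\in Z$ let $\phi_z(v)=\max\{0,1-4\|X(v)-X(z)\|/\delta\}$. The images of the supports are more than $\delta/2$ apart. By the choice of $Z$, each $z$ has a hyperedge $e_z\in G_T$ with $Q_{e_z}(\phi_z)=1$. Let $F$ be the set of $e\in G$ with $\diam(X(e))>\delta/2$, so $|F|\le4\kappa|Z|$. Any other hyperedge meets at most one support, and hence
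\[
\sum_zQ_{G\setminus F}(\phi_z)\le16\delta^{-2}\le16\kappa|Z| .
\]
After discarding at most half of $Z$, we have $Q_{G\setminus F}(\phi_z)\le32\kappa$ for all $z\in Z$, and $|F|\le8\kappa|Z|$.

\emph{Decay of the energies.} Let $q_z^t=Q_{G_t}(\phi_z)\in[1,M]$. For $t<T$, the bound on the score of $e_z$ gives $q^t_z\ge K$. Therefore
\[
\sum_z\frac{q_z^{t+1}}{q_z^t}\le\frac{32\kappa|Z|}K+\sum_{e\in F\cap G_{t+1}}s_{G_t}(e)\le\frac{40\kappa}K|Z| .
\]
If $K\ge160\kappa$, the AM--GM inequality shows that the geometric mean of the $q_z^t$ falls by a factor of at least $4$ in every round. This contradicts $4^T>M$. So $K<160\kappa$, that is, $\theta=O(\log^2\nu/K)$.
\end{proof}

\subsection{Recovery from Packets}

We need the resistance sampler of \cite{KLMMS14}, in a form that allows contraction after sketching. Appendix~\ref{app:sampler} contains a proof.

\begin{lemma}\label{lem:sampler}
Let $\Sigma$ be a set of $\nu^{O(1)}$ \emph{slots}, each with two endpoints in $V$. There is a linear sketch of vectors $y\in\Z^\Sigma$, of $\Ot(n)$ bits, with the following property. The decoder is given a partition of $V$ that is independent of the sketch. Suppose $y_f\in\{0,1\}$ for every slot $f$ joining different parts, and let $\Gamma$ be the multigraph on the parts formed by those with $y_f=1$. Then there is a random subset of $\Gamma$, containing each edge with probability at least half its effective resistance, that the decoder outputs w.h.p.
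\end{lemma}

In the next two lemmas we sketch a hypergraph $H'$ with any number of hyperedges. The decoder is given a partition $\cP$, independent of the sketch, such that $G=H'(\cP)$ has at most $M$ hyperedges. Scores and weight assignments refer to $G$ with the parts of $\cP$ contracted. Equivalently, all potentials are constant on the parts.

\begin{lemma}\label{lem:packets}
For $1\le K\le\nu^{O(1)}$, there is a linear sketch of $\Ot(n\rho K)$ bits that w.h.p.\ returns a subset of $G$ containing every $e$ with $s_G(e)>1/K$.
\end{lemma}

\begin{proof}
Give each possible hyperedge a random identifier of $O(\log\nu)$ bits. W.h.p.\ the identifiers in $G$ are distinct. Identify $V$ with a subset of a prime field of size $\nu^{O(1)}$, and encode $e$ by the polynomial $P_e(x)=\prod_{v\in e}(x-v)$.

We run $\lceil C\rho K\log\nu\rceil$ independent trials. Each trial colors the vertices uniformly with $\rho$ colors. Every pair of a trial and a color has its own field element $\beta$. Whenever a hyperedge $e$ has exactly two vertices $u,w$ of some color, it adds $1$ to the slot $(u,w,\mathrm{id}(e),P_e(\beta))$. We call this a \emph{packet}. Each trial is sketched by Lemma~\ref{lem:sampler}, and decoded with the common refinement of $\cP$ and the coloring. Packets of hyperedges outside $G$ stay within a part, so the lemma applies. The decoder interpolates every hyperedge of which it has received $\rho+1$ packets.

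Fix $e\in G$ and a family $(\phi_z)$ showing $s_G(e)>1/K$. A given pair $u,w\in e$ produces a packet with probability $\rho^{-1}(1-1/\rho)^{|e|-2}\ge1/(3\rho)$. Suppose it does. The multigraph $\Gamma$ has no edges between colors, and each hyperedge gives it at most one edge per color. So the restriction of $\phi_z$ to the color of $u$ has energy at most $Q_G(\phi_z)$ in $\Gamma$. The resistance between $u$ and $w$ is thus at least
\[
\max_z\frac{(\phi_z(u)-\phi_z(w))^2}{Q_G(\phi_z)}\ge\frac12\sum_z\frac{(\phi_z(u)-\phi_z(w))^2}{Q_G(\phi_z)},
\]
because at most two terms are nonzero. For any $\phi$ with mean $\bar\phi$ on $e$,
\[
\sum_{\{u,w\}\subseteq e}(\phi(u)-\phi(w))^2=|e|\sum_{u\in e}(\phi(u)-\bar\phi)^2\ge\frac\rho4\,Q_e(\phi).
\]
So one trial samples at least $1/(48K)$ packets of $e$ in expectation, and never more than $\rho$. By the Chernoff bound, w.h.p.\ the trials sample at least $\rho+1$ in total. Take a union bound over $G$.
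\end{proof}

\begin{lemma}\label{lem:bounded}
There is a linear sketch of $\Ot(n\rho/\eps^2)$ bits that w.h.p.\ returns random weights $w_e\ge0$ on $G$, with $\E w_e\le1$, satisfying the following. For any fixed $D\subseteq G$, w.h.p.
\[
\Big|\sum_{e\in D}w_eQ_e(y)-Q_D(y)\Big|\le\frac\eps4\,Q_G(y)\qquad\text{for all $y$ constant on the parts of $\cP$.}
\]
\end{lemma}

\begin{proof}
We use repeated halving, as in \cite{KPS24,KLP25}. Let $h=\lceil C\log\nu\rceil$, $\eta=\eps/(8h)$ and $G^0=G$. In step $i<h$, apply $T=O(\log\nu)$ independent sketches from Lemma~\ref{lem:packets} one after another to $G^i$, each time subtracting all hyperedges recovered so far. Let $F^i$ be the set recovered in this step, and give it weight $2^i$. Let $G^{i+1}$ be a sample of $G^i\setminus F^i$ at rate $1/2$. The sampling uses public coins, so the sketches for step $i$ can be stored in advance. W.h.p.\ $G^h=\emptyset$. Each halving preserves expected weights, which gives $\E w_e\le1$.

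Take $K=\eta^{-2}\polylog(\nu)$. By Lemma~\ref{lem:peel}, Theorem~\ref{thm:jls} allows rate $1/2$ on $G^i\setminus F^i$. Apply that theorem twice: once sampling all of $G^i\setminus F^i$, and once sampling only its members in $D$. W.h.p.\ this gives
\[
2Q_{G^{i+1}}\le(1+\eta)Q_{G^i},\qquad |Q_{F^i\cap D}+2Q_{G^{i+1}\cap D}-Q_{G^i\cap D}|\le\eta\,Q_{G^i}.
\]
Multiply the second inequality by $2^i$ and sum. The total error is at most $h\eta(1+\eta)^hQ_G\le\eps Q_G/4$.
\end{proof}

\subsection{Getting Rid of the Extra $\log m$ Factors}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
First recover a $(1\pm\frac12)$ cut sparsifier by Theorem~\ref{thm:cut}. For $j\ge0$, put two vertices in the same part of $\cP_j$ if every cut separating them has weight at least $\Lambda^j/2$ in it. Such cuts contain at least $\Lambda^j/3$ hyperedges of $H$. The parts of $\cP_j$ can be separated by fewer than $n$ cuts, each with fewer than $\Lambda^j$ hyperedges, so $|H(\cP_j)|\le n\Lambda^j$. The classes
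\[
D_j=H(\cP_{j+1})\setminus H(\cP_j),\qquad0\le j\le\log_\Lambda(3m),
\]
partition $H$. There are at most $n$ of them.

For each $j$ we store an independent sketch from Lemma~\ref{lem:bounded}, applied to a sample of $H$ at rate $p_j=\min\{1,\Lambda^{1-j}\}$. We decode it with the partition $\cP_{j+3}$. The set $G_j$ of sampled hyperedges crossing $\cP_{j+3}$ has w.h.p.\ size at most $2p_jn\Lambda^{j+3}\le M$. Let $W_j$ be the part of the output that lies in $D_j$, with weights divided by $p_j$. We return $\bigcup_jW_j$. The total size of the sketches is $\Ot(nr\log m/\eps^2)$.

Let $\ell_j=2n^2\Lambda^{-j/2}$. We need two more events, both of high probability. First, by Markov's inequality, $W_j$ has total weight at most $n\Lambda^{j+5/4}$. Second, for $D=D_j$ and for $D=H(\cP_{j+3})$,
\begin{equation}\label{eq:uniform}
|Q_{G_j\cap D}(y)/p_j-Q_D(y)|\le\Lambda^{-1/4}\qquad\text{for all }y\in[0,\ell_j]^V\text{ with }Q_H(y)\le1 .
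\end{equation}
This is trivial if $p_j=1$. Otherwise round $y$ down to the grid of spacing $\Lambda^{-j/2-5}$, which has at most $\Lambda^{6n}$ points. Each of the two terms changes by at most $8n^3\Lambda^{-2}$. At a grid point with $Q_D\le2$, the first term is a sum of independent variables bounded by $\ell_j^2/p_j=4n^4/\Lambda$. By Bernstein's inequality, it deviates by $\Lambda^{-1/4}/2$ with probability $\exp(-\Omega(\sqrt\Lambda/n^4))$. A union bound gives \eqref{eq:uniform}.

Now take $x$ with $Q_H(x)=1$; the case $Q_H(x)=0$ is trivial. Let $u,v$ lie in one part of $\cP_j$. Between $x_u$ and $x_v$, two consecutive values of $x$ differ by at least $|x_u-x_v|/n$, and at least $\Lambda^j/3$ hyperedges span that gap. Thus $|x_u-x_v|\le2n\Lambda^{-j/2}$. Let $I_j\subseteq\R$ be the union of the intervals $[\min_Sx,\max_Sx]$ over $S\in\cP_j$. Then $I_0\supseteq I_1\supseteq\cdots$, and $I_j$ has length at most $\ell_j$. Define
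\[
x^j_v=\text{the length of }(-\infty,x_v]\cap(I_j\setminus I_{j+3}).
\]
The vector $x^j$ lies in $[0,\ell_j]^V$ and is constant on the parts of $\cP_{j+3}$. For every $e$ we have $Q_e(x^j)\le Q_e(x)$. Also $\sum_j\sqrt{Q_e(x^j)}\le3\sqrt{Q_e(x)}$, since a real number lies in at most three of the sets $I_j\setminus I_{j+3}$. Hence $Q_H(x^j)\le1$ and $\sum_jQ_H(x^j)\le3$. Lemma~\ref{lem:bounded} and \eqref{eq:uniform} give
\[
|Q_{W_j}(x^j)-Q_{D_j}(x^j)|\le\frac\eps4\,Q_H(x^j)+2\Lambda^{-1/4}.
\]
For $e\in D_j$ the interval $[\min_ex,\max_ex]$ lies in $I_j$, so
\[
|Q_e(x)-Q_e(x^j)|\le2\ell_j\ell_{j+3}=8n^4\Lambda^{-j-3/2}.
\]
By the bound on total weight, replacing $x^j$ by $x$ adds at most $16n^5\Lambda^{-1/4}$ to the error of class $j$. The total error is at most $3\eps/4+18n^6\Lambda^{-1/4}\le\eps$.

Finally, run this with $\eps/3$ and sparsify the output offline \cite{JLS23,Lee23}, which leaves $\Ot(n/\eps^2)$ hyperedges.
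\end{proof}

\section{Lower Bounds on Linear Sketches for Hypergraph Sparsifiers}\label{sec:lower}

\subsection{An Encoding Lemma}

Let $\cW$ be a set of possible hyperedges. Let $p_0,p_1>0$ satisfy $2p_1\le p_0=o(1)$ and $p_0|\cW|\le m/2$.

\begin{lemma}\label{lem:encoding}
Consider a linear sketch of size $s$, and let $L=\log(p_0/p_1)\log(1/p_0)$.
\begin{enumerate}
\item[(a)] Suppose that on a sample of $\cW$ at any rate in $[p_1,p_0]$, the decoder returns, with probability at least $1/2$, a subset of its input of size at least $a$. Then $s=\Omega(aL)$.
\item[(b)] Let $\cW$ be divided into $q\ge\sqrt n$ \emph{blocks}, each divided into $a$ \emph{groups}. Suppose that whenever each block is sampled at its own rate in $[p_1,p_0]$, the decoder returns, with probability at least $1/2$, a subset of its input that meets every group. Then $s=\Omega(aq\log q\cdot L)$.
\end{enumerate}
\end{lemma}

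\begin{proof}
Let $H$ be a sample of $\cW$ at rate $p_0$, and let $\mu$ be its law. Given $\gamma>0$, let every $e\in\cW$ have an independent public lifetime $\tau_e\in\{0,1,\dots\}$ with $\Pr[\tau_e\ge t]=e^{-\gamma t}$. Put $H^t=\{e\in H:\tau_e\ge t\}$ and $T=\lceil\ln(p_0/p_1)/\gamma\rceil$. For $0\le t<T$, the set $H^t$ is a sample at rate $p_0e^{-\gamma t}\in[p_1,p_0]$.

In each part we make at most $\beta$ queries to the decoder and collect a set $Z\subseteq H$ of answers. Given the public randomness, $H$ will be determined by its sketch, the set $H\setminus Z$, and $\beta$ bits that say which queries succeeded. If $|H|>m$, which has probability $o(1)$, we reset $Z=\emptyset$. For fixed public randomness,
\[
\E_H\Big(\frac{1-p_0}{p_0}\Big)^{|Z|}=\sum_H\mu(H\setminus Z)\le2^{s+\beta}+1 .
\]
By Jensen's inequality, $s+\beta+1\ge\E|Z|\cdot\log(1/p_0-1)$. Since $p_0=o(1)$, this gives $s=\Omega(\E|Z|\log(1/p_0))$ whenever $\E|Z|=\Omega(\beta)$.

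(a) Take $\gamma=\ln2$. Query $H^0,\dots,H^{T-1}$, and put the first $a$ hyperedges of each successful answer into $Z$. An answer at time $t$ lies in $H^t$. So every member of $H\setminus H^t$ is in $H\setminus Z$ or was returned before time $t$, and the queries can be replayed in order by linearity. A hyperedge returned at time $t$ has $\tau_e=t$ with conditional probability $1/2$. Hence $\E|Z|\ge(1/4-o(1))aT$, while $\beta=T$.

(b) Take $\gamma=4/\ln q$. Give each block $g$ an independent public start time $t_g$, uniform in $\{0,\dots,T-1\}$. For each group $h$ of block $g$ and each $t=t_g,\dots,T-1$, query the following hypergraph.
\begin{itemize}
\item On each block $g'<g$ it agrees with $H^{t_{g'}}$.
\item On block $g$ it is $H^t$ without the earlier answers $z_{g,h,t'}$, $t'<t$, for the same group.
\item On each block $g'>g$ it is a fresh public sample at rate $p_0e^{-\gamma u}$, with a fresh uniform time $u$.
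\end{itemize}
If the query succeeds, let $z_{g,h,t}$ be the first returned hyperedge in group $h$. These answers are distinct. They form $Z$, and $\beta=aqT$.

To reconstruct $H$, treat the blocks in decreasing order and the times in increasing order. When we reach block $g$ and time $t$, the later blocks are known in full. On a block $g'<g$, the set $H\setminus H^{t_{g'}}$ is disjoint from $Z$, so it is known. On block $g$, the set $H\setminus H^t$ is known as in (a). So the sketch of the query can be computed.

It remains to bound $\E|Z|$. Fix $g,h,t$ and $t_g\le t$. Condition on the randomness $\omega$ of the sketch and decoder, and on the earlier blocks. Let $Y$ be block $g$ of the query, and $Y^*$ block $g$ of $H^t$. Given all queries for this group up to time $t$, an answer removed at time $t'<t$ has lifetime below $t$ with probability $1-e^{-\gamma(t-t')}$, independently of the other answers. If this happens for all of them, then $Y^*=Y$. Since
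\[
\sum_{i\ge1}-\ln(1-e^{-\gamma i})\le\frac1\gamma\int_0^\infty-\ln(1-e^{-u})\,du=\frac{\pi^2}{6\gamma}\le0.42\ln q,
\]
for every set $A$ we have
\begin{equation}\label{eq:tilt}
\Pr[Y=A]\le q^{0.42}\Pr[Y^*=A].
\end{equation}

Let $\xi_1,\dots,\xi_q$ be independent, where $\xi_g$ consists of a uniform time $u_g$ and a sample of block $g$ at rate $p_0e^{-\gamma u_g}$. Let $f$ indicate success on the union of these samples, and let $f_g=\E[f\mid\omega,\xi_1,\dots,\xi_g]$. Then $\E f_g\ge1/2$. Martingale differences are orthogonal, so $\sum_g\E(f_g-f_{g-1})^2\le1$ and $\sum_g\E|f_g-f_{g-1}|\le\sqrt q$.

The success probability of our query is the mean of $f_g$ with $\xi_g$ replaced by $(t,Y)$. This replacement does not affect $f_{g-1}$. By \eqref{eq:tilt}, the probability is at least
\[
\tfrac12-q^{0.42}\,\E\big[\,|f_g-f_{g-1}|\ \big|\ u_g=t\,\big].
\]
The query is made with probability $\Pr[t_g\le t]=(t+1)/T$. Summing over $g,h,t$ gives
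\[
\E|Z|\ge aqT\big(1/4-q^{-0.08}-o(1)\big).
\]
As $T=\Omega(\log q\cdot\log(p_0/p_1))$, the claim follows.
\end{proof}

\subsection{Lower Bound}

Reserve $\lceil n/2\rceil$ vertices as \emph{label vertices}. Each hyperedge of $\cW$ consists of a \emph{core} of $d$ other vertices, where $d\le r$ is a constant, and a \emph{label}. The labels are the nonempty sets of at most $r-d$ label vertices; if $d=r$, the only label is the empty set. Let $W$ be the number of labels. Splitting a vertex set into bounded pieces shows $N\le\binom{\lceil n/2\rceil}{\le r}^2\le(2n^dW)^2$. Hence $\log(nW)=\Omega(\log N)$. If $d<r$, then $W\ge n/2$, and so $\log W=\Omega(\log N)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i) and (ii)]
A group consists of the $W$ hyperedges with a given core. Different blocks use disjoint core vertices. For (i), let $\ell=0$ and $a=1$: a block has one core, which is a single vertex. For (ii), by (i) we may assume $\eps\le1/20$. Let $\ell=\lfloor\min\{1/(20\eps),\log n\}\rfloor$. A block has $\ell+1$ vertices, and its cores are their $a=\binom{\ell+1}2$ pairs. In both cases set
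\[
q=\Big\lfloor\min\Big\{\frac n{2(\ell+1)},\frac m{8Ca\log n}\Big\}\Big\rfloor,\qquad p_1=\frac{C\log n}W,\qquad p_0=\min\Big\{\frac1{\sqrt W},\frac m{2aqW}\Big\}.
\]

Sample each block at a rate in $[p_1,p_0]$. With probability $1-o(1)$ there are at most $m$ hyperedges, and every group has size within a factor $2$ of its mean. We claim that every sparsifier then meets every group. In (i), this holds because the cut of each core vertex is nonzero. In (ii), let $\Delta$ be the mean group size in the block of $u$ and $v$. The weight of the group with core $\{u,v\}$ is
\[
\mathrm{cut}(\{u\})+\mathrm{cut}(\{v\})-\mathrm{cut}(\{u,v\}).
\]
In the input this is at least $\Delta/2$, and the three cuts sum to at most $8\ell\Delta$. In a sparsifier it is therefore at least $\Delta/2-8\eps\ell\Delta>0$.

So Lemma~\ref{lem:encoding}(b) applies. Let $\sigma=(\ell+1)n\log n$. We have $q\ge\sqrt n$, $aq\log q=\Theta(\min\{\sigma,m\})$ and $\log(1/p_0)=\Omega(\log N)$. Since $m\le N$, we also have $\log(p_0/p_1)=\Omega(\log(2+m/\sigma))$. The size is thus $\Omega(\B(\sigma))$.
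\end{proof}

For (iii) we need sparsifiers to have $\Omega(n/\eps^2)$ hyperedges. For graphs such examples are known \cite{ACKQWZ16}. Here the property must hold at every sampling rate.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Increasing $\eps$ if necessary, we may assume $m\ge8n/\eps^2$; this changes $\B(n/\eps^2)$ by a constant factor. If then $\eps>1/10$, part (i) gives the bound. So assume $\eps\le1/10$.

Take disjoint sets $V_1,\dots,V_d$ of $h=\lfloor n/(2d)\rfloor$ vertices. The cores are the sets with one vertex in each $V_i$. Put
\[
p_1=\frac h{\eps^2|\cW|},\qquad p_0=\min\Big\{\sqrt{p_1},\frac m{2|\cW|}\Big\}.
\]
The hypothesis gives $h^{d-1}\ge\eps^{-2}$ and $p_1=O(n^{-\alpha}/W)$. Hence $\log(1/p_0)=\Omega(\log N)$ and $\log(p_0/p_1)=\Omega(\log(2+m\eps^2/n))$.

Let $H$ be a sample at rate $p\in[p_1,p_0]$. Each vertex of $V_1$ has mean degree $\Delta=p|\cW|/h\ge\eps^{-2}$. Let $A$ be the tensor that counts the hyperedges of $H$ with each core, and let $A_u$ be its slice at $u\in V_1$. Then
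\[
\E\|A_u\|_2^2\le\Delta+\Delta^2/h^{d-1}\le2\eps^2\Delta^2 .
\]
By the Markov and Chernoff bounds, the following hold together with probability at least $0.9$: $\sum_u\|A_u\|_2\le30\eps\Delta h$; $|H|\le\min\{m,2\Delta h\}$; and at least $3h/4$ vertices of $V_1$ have degree at least $\Delta/2$. Assume this, and let $A'$ be the tensor of weights of a sparsifier.

For sign vectors $x^i\in\{\pm1\}^{V_i}$ and $t\in\{\pm1\}^d$, let $S_t=\bigcup_i\{u\in V_i:x^i_u=t_i\}$. A hyperedge whose core has sign pattern $t'$ is cut by every $S_t$ except $S_{-t'}$ and, if its label is empty, $S_{t'}$. Since $d$ is even,
\[
\sum_tt_1\cdots t_d\cdot\mathrm{cut}(S_t)=-c\,\langle A,x^1\otimes\dots\otimes x^d\rangle,
\]
where $c=2$ if $r=d$ and $c=1$ otherwise. The same identity holds for $A'$. Therefore
\[
|\langle A-A',x^1\otimes\dots\otimes x^d\rangle|\le2^d\eps|H| .
\]
Choose $x^2,\dots,x^d$ at random, and then $x^1$ optimally. A polynomial $P$ of degree $d-1$ in random signs satisfies $\E P^4\le9^{d-1}(\E P^2)^2$ by Bonami's lemma. By H\"older's inequality, $\E|P|\ge3^{1-d}(\E P^2)^{1/2}$. It follows that $\sum_u\|A_u-A'_u\|_2\le6^d\eps|H|$, and so $\sum_u\|A'_u\|_2=O(\eps\Delta h)$.

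Thus at least $h/2$ vertices $u\in V_1$ have both $\|A'_u\|_2=O(\eps\Delta)$ and $\|A'_u\|_1\ge(1-\eps)\Delta/2$. By Cauchy--Schwarz, each of these slices has $\Omega(\eps^{-2})$ nonzero entries. The sparsifier therefore has $\Omega(n/\eps^2)$ hyperedges. The decoder returns such a set with probability at least $2/3-0.1>1/2$, and Lemma~\ref{lem:encoding}(a) completes the proof.
\end{proof}

\section{Streaming and MPC Algorithms}\label{sec:models}

Both reductions are those of \cite{KPS24}.

\begin{proof}[Proof of Corollary~\ref{cor:models}]
In a stream, each update adds or subtracts the sketch of one hyperedge. Only the randomness needs attention. There are at most $N^m$ possible final hypergraphs. By the Chernoff bound, there is a list of $\mathrm{poly}(n)\cdot m\log N$ random strings such that, for each of these hypergraphs, all but a $1/\mathrm{poly}(n)$ fraction of the strings succeed. The list is built into the algorithm, which stores a random index of $O(\log m)$ bits.

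In the MPC model, each of $m/n$ machines holds $n$ hyperedges and sketches them with shared randomness. Divide the sketch into $n$ equal pieces, so that one machine can receive $O(n)$ pieces. In each round, the partial sums for each piece are added in batches of $n$. If there are fewer than $n$ machines, each handles several pieces. After $\max\{1,\lceil\log_nm\rceil-1\}$ rounds one sum per piece remains. A last round sends these to one machine, which decodes.
\end{proof}

\appendix

\section{Reproof of Resistance Sampling}\label{app:sampler}

We follow \cite{KLMMS14}, checking that contraction and modular counters do no harm.

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
Let $\kappa=C\log\nu$ and $b=\lceil C\kappa\log\nu\rceil$. There are $O(\log\nu)$ independent stages. In each stage, for each of $O(\log\nu)$ rates $p=1,\frac12,\frac14,\dots$, sample $\Omega_p\subseteq\Sigma$ at rate $p$ and store
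\[
Y_p=\sum_{f\in\Omega_p}y_f\,g_f\chi_f^\top
\]
modulo a prime between $2|\Sigma|+1$ and $4|\Sigma|$. Here $g_f\in\{\pm1\}^b$ is uniformly random, and $\chi_f$ is the signed incidence vector of $f$. The size is $\Ot(n)$.

The decoder adds up the columns within each part. Slots inside a part cancel. The remaining entries are integers of absolute value at most $|\Sigma|$, so they are known exactly. From now on $Y_p$ and $\chi_f$ refer to the contracted vertex set.

Let $L$ be the Laplacian of $\Gamma$, and let $\gamma_i=2^{1-i}|\Sigma|$. Stage $i$ starts with a matrix $A$ that is a weighted Laplacian plus a positive multiple of the identity, and satisfies
\[
\tfrac12(L+\gamma_iI)\preceq A\preceq3(L+\gamma_iI).
\]
For $i=0$ take $A=\gamma_0I$. For a slot $f$ joining different parts, let $R_f=\chi_f^\top A^{-1}\chi_f$. Let $p=p_f$ be the least power of two that is at least $\min\{1,\kappa R_f\}$. Since $R_f\ge1/(3\gamma_0)$, this is one of the stored rates.

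Put $x=A^{-1}\chi_f/R_f$. Then $\langle\chi_f,x\rangle=1$ and $x^\top Lx\le2/R_f$. By the maximum principle, $x$ takes its extreme values at the endpoints of $f$, so $|\langle\chi_{f'},x\rangle|\le1$ for all $f'$. The sum of $\langle\chi_{f'},x\rangle^2$ over $f'\in\Gamma\cap\Omega_p$ has mean at most $4\kappa$. By the Chernoff bound it is w.h.p.\ at most $8\kappa$. By Hoeffding's inequality, $\langle g_f,Y_px\rangle/b$ is then w.h.p.\ within $1/3$ of the indicator of $f\in\Gamma\cap\Omega_p$. Testing all slots, the decoder learns $\{f\in\Gamma:f\in\Omega_{p_f}\}$. This is an independent sample with probabilities $p_f$.

Let $L'$ be the Laplacian of this sample with weights $1/p_f$. By the matrix Chernoff bound, w.h.p.\ $L'+\gamma_iI$ is within a factor $1\pm\frac12$ of $L+\gamma_iI$. It therefore serves as $A$ in stage $i+1$.

The last stage is the first with $\gamma_i\le n^{-2}$. Nonzero eigenvalues of $L$ are at least $n^{-2}$, so in this stage $R_f$ is at least one sixth of the effective resistance of $f\in\Gamma$. That resistance is at most $1$, so it is at most $p_f$. The decoder outputs the sample of this stage. The random set in the lemma is this sample if the earlier stages succeeded, and is empty otherwise.
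\end{proof}

\end{document}
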